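\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\CF}{C_{\mathrm{FB}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{On the Feedback Capacity Pre-Log\\ of Gaussian Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1989, Cover and Pombra showed that feedback adds at most half a bit to the capacity of an additive Gaussian noise channel with memory. This paper studies the same question for multiple-antenna, multipath channels whose stationary Gaussian fading is known to neither terminal. It is shown that noiseless feedback does not increase the capacity pre-log, even if a peak-power constraint is relaxed to an average-power constraint at the same time. The mean and the Doppler spectra are arbitrary. The only assumption concerns the column space of the spectral density, and it holds for independent, separably correlated, and smoothly filtered fading. For the usual bandlimited models, the gain is $O(\log\log\mathrm{SNR})$. Both statements follow from a nonasymptotic bound, valid for every stationary Gaussian fading process, that compares the two capacities with one Euclidean volume. An example shows that Gaussianity cannot be dropped.
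\end{abstract}

\section{Introduction}
In 1956, Shannon \cite{Shannon} proved that feedback does not increase the capacity of a memoryless channel. With memory it can, because the transmitter may use past outputs to predict the channel. For additive Gaussian noise, Cover and Pombra \cite{CP} bounded the gain by half a bit, whatever the noise covariance. In particular, feedback does not change the \emph{pre-log}, which is the coefficient of the logarithm of the signal-to-noise ratio (SNR) in the capacity.

For noncoherent fading channels, prediction matters much more. Lapidoth and Moser \cite{LM} showed that capacity grows only double-logarithmically when the fading is regular, i.e., has finite differential entropy rate. Lapidoth \cite{Lapidoth} found that the peak-limited pre-log of single-antenna Gaussian fading is the measure of the set on which the spectral density vanishes. Multiple-antenna channels were studied by Zheng and Tse \cite{ZT} for block fading and by Etkin and Tse \cite{ET} for stationary fading. Morgenshtern \emph{et al.} \cite{Morg} and Koliander \emph{et al.} \cite{Kol} showed that, for correlated block fading, the pre-log depends on the algebraic structure of the correlation.

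Less is known when feedback is available. The converse in \cite{Lapidoth} is proved symbol by symbol and extends to feedback. Moser \cite{Moser} showed that feedback leaves the high-SNR capacity of regular channels with one transmit antenna unchanged. These results match a converse with a known expression for the capacity without feedback. With several transmit antennas or several paths, no general expression of this kind is available. Moreover, if such a channel is not regular, then feedback can allow the transmitter to predict it with an error that decays like a power of the SNR, and to precode accordingly. As far as we know, it has remained open whether this raises the pre-log.

We show that it does not, under a mild condition that we call tameness. The proof does not require the value of the pre-log. A feedback code can do little better than fill the set of outputs that the channel is able to produce. We draw a point uniformly from this set, apply a decoder defined by a polynomial cost, and use the decoded input on the channel \emph{without} feedback. The resulting output has nearly the same entropy, although the fading is now independent of the input.

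Jacobians and B\'ezout's theorem were used to bound output entropies of block-fading channels in \cite{Kol}; see also \cite{Morg}. The idea of selecting preimages algebraically, and then extrapolating a Jacobian that is polynomial in an auxiliary parameter, comes from the work of Katz and Rogers on the Kakeya problem \cite{KR}. Here the block length must grow with the SNR, so every loss has to be controlled as a function of the dimension.

Section~\ref{sec:prelim} describes the channel and collects known facts. Section~\ref{sec:main} states the results on feedback. Section~\ref{sec:vol} presents the volume bound behind them, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Notation and Preliminaries}\label{sec:prelim}
Logarithms are natural. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\vol$ for Lebesgue measure. Entropy, differential entropy, and mutual information are $\mathsf H$, $h$, and $I$. The vector $Y^n$ stacks $Y_1,\dots,Y_n$.

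\subsection{Channel Model}
The channel has $M$ inputs, $N$ outputs, and $L$ paths:
\begin{equation}\label{eq:channel}
Y_t=\sum_{l=0}^{L-1}\mathbb H_{l,t}X_{t-l}+Z_t,\qquad t\ge1.
\end{equation}
Here $X_t\in\R^M$, with $X_t=0$ for $t\le0$, and the $Z_t$ are independent standard Gaussian vectors in $\R^N$. The vector $H_t\in\R^q$, $q=LMN$, lists the entries of $\mathbb H_{0,t},\dots,\mathbb H_{L-1,t}$. The process $\{H_t\}$ is stationary, Gaussian, and independent of the noise. Its mean is arbitrary. We normalize it so that $\E|H_t|^2\le1$. Complex channels are included by separating real and imaginary parts. The letter $c$ denotes positive constants that depend only on $L,M,N$ and may change between occurrences.

We can write \eqref{eq:channel} as $Y^n=A(X^n)H^n+Z^n$. The matrix $A(x^n)$ is linear in $x^n$ and block diagonal, and its $t$-th block has norm $(\sum_l|x_{t-l}|^2)^{1/2}$.

The capacity without feedback is defined, as in \cite{Lapidoth}, through mutual information:
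\[
C(\rho)\triangleq\varliminf_{n\to\infty}\frac1n\sup I(X^n;Y^n).
\]
The supremum is over inputs that are independent of the fading and the noise and satisfy $|X_t|^2\le\rho$ for all $t$. With feedback, we set
\[
\CF(\rho)\triangleq\varlimsup_{n\to\infty}\frac1n\sup I(W;Y^n).
\]
Now $W$ is a random vector independent of the fading and the noise, $X_t$ is a function of $(W,Y^{t-1})$, and we only require $\sum_{t\le n}\E|X_t|^2\le n\rho$. By Fano's inequality, no rate above $\CF(\rho)$ is achievable with feedback. Clearly $C\le\CF$, and the other two combinations of feedback and power constraint lie between them.

\subsection{Gaussian Processes}
Let $\{V_t\}$ be a stationary Gaussian process in $\R^q$ with autocovariance $\int_{-1/2}^{1/2}e^{\imath2\pi\tau\theta}\,dF_V(\theta)$. Let $f_V$ be the derivative of $F_V$, and let $K_V^{(n)}$ be the covariance matrix of $V^n$. Define
\[
G_n(V,r)\triangleq\tfrac12\log\det\bigl(I+rK_V^{(n)}\bigr).
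\]
By \cite[Th.~7.10]{WM}, applied to $\sqrt r\,V_t$ plus white noise,
\begin{equation}\label{eq:szego}
G(V,r)\triangleq\lim_{n\to\infty}\frac{G_n(V,r)}n=\frac12\int_{-1/2}^{1/2}\log\det\bigl(I+rf_V(\theta)\bigr)\,d\theta .
\end{equation}
Dominated convergence then gives
\begin{equation}\label{eq:dim}
\lim_{r\to\infty}\frac{G(V,r)}{\frac12\log r}=\int_{-1/2}^{1/2}\rank f_V(\theta)\,d\theta\triangleq\dim(V).
\end{equation}
Geiger and Koch \cite{GK} identified this integral as the information dimension rate of $\{V_t\}$. We denote the finite-block excess by
\[
\Delta_m(V,r)\triangleq\frac{G_m(V,r)}m-G(V,r).
\]
Replacing $r$ by $ar$, with $a\ge1$, changes each of $G$ and $\Delta_m$ by at most $\frac q2\log a$.

\subsection{Two Facts on Polynomials}
\emph{B\'ezout's bound} \cite[Sec.~11.5]{BCR}: a system of $\nu$ polynomial equations of degree at most $D$ in $\nu$ real unknowns has at most $D^\nu$ solutions at which its Jacobian determinant is nonzero.

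\emph{The Carbery--Wright inequality} \cite[Th.~8]{CW}: there is an absolute constant $c_0\ge1$ such that every nonzero polynomial $J$ of degree at most $k$ in a standard Gaussian vector satisfies
\begin{equation}\label{eq:CW}
\Pr\bigl[|J|\le t^k(\E J^2)^{1/2}\bigr]\le c_0kt,\qquad t>0.
\end{equation}

\section{The Feedback Gain at High SNR}\label{sec:main}

\begin{definition}
The fading is \emph{tame} if there are countably many $1$-periodic, matrix-valued $C^\infty$ functions $B_1,B_2,\dots$ such that, for almost every $\theta$, the column space of $f_H(\theta)$ equals the column space of some $B_i(\theta)$.
\end{definition}

The index $i$ may depend on $\theta$ in any way. The definition places no restriction on the support or the size of $f_H$, or on the singular part of $F_H$.

\begin{example}
If the entries of $\{H_t\}$ are independent processes with arbitrary spectra, then each column space is a coordinate subspace, so the fading is tame. Tameness is preserved by fixed linear maps, by filters with piecewise smooth frequency response, and by sums of independent processes. It therefore covers separable space-time correlation and any finite sum of independent scattering components with piecewise smooth array responses. Fading for which $f_H(\theta)$ is almost everywhere either zero or nonsingular is also tame.
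\end{example}

\begin{thm}\label{thm:main}
If the fading is tame, then
\[
\lim_{\rho\to\infty}\frac{\CF(\rho)-C(\rho)}{\log\rho}=0.
\]
Hence the pre-log is the same with and without feedback, and the same under peak- and average-power constraints.
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:spectral}.\end{IEEEproof}

For the usual bandlimited models, such as independent entries with a flat or a Clarke spectrum, the gain is much smaller.

\begin{thm}\label{thm:loglog}
Let $F_H$ be absolutely continuous. Suppose that $[-1/2,1/2]$ can be divided into finitely many intervals on each of which the column space of $f_H$ is constant, and that the logarithm of the product of the nonzero eigenvalues of $f_H$ is integrable. Then
\[
\CF(\rho)-C(\rho)=O(\log\log\rho).
\]
\end{thm}
\begin{IEEEproof}See Appendix~\ref{app:spectral}.\end{IEEEproof}

The conclusion of Theorem~\ref{thm:main} can fail for fading that is only conditionally Gaussian.

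\begin{example}
Let $M=2$ and $L=N=1$. Let $\{S_t\}$ be a stationary Markov chain on $\{1,2\}$ that changes state with probability $\delta\in(0,1/2)$. Antenna $S_t$ has gain $1$. The other antenna has a standard Gaussian gain, drawn independently at each time.

Without feedback, $I(X^n;Y^n)\le\sum_t[h(Y_t)-h(Y_t|X_t,S_t)]$. Let $a_t$ be the mean of $\log(1+\max_i|X_{i,t}|)$. Bounding the entropy of $\log(1+|Y_t|)$ by that of an exponential variable gives $h(Y_t)\le a_t+O(\log\log\rho)$. The larger input meets the random gain with probability $1/2$, so $h(Y_t|X_t,S_t)\ge a_t/2-O(1)$. Thus $C(\rho)\le(\frac14+o(1))\log\rho$.

With feedback, send independent symbols $W_t$, uniform on $[\sqrt\rho/2,\sqrt\rho]$, from one antenna, and switch antennas whenever $|Y_t-W_t|>\rho^{1/4}$. This test reveals $S_t$ with probability $1-o(1)$. The next symbol therefore meets the gain $1$ with probability at least $1-\delta-o(1)$. Since $I(W^n;Y^n)\ge\sum_tI(W_t;Y_t)$, we get $\CF(\rho)\ge(\frac{1-\delta}2-o(1))\log\rho$.
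\end{example}

\section{Capacity and Output Volume}\label{sec:vol}
In this section the fading need not be tame. A \emph{splitting} is a representation $H_t=U_t+V_t$ in which $\{U_t\}$ and $\{V_t\}$ are independent stationary Gaussian processes and $U_t$ has zero mean. In applications, $V$ has small dimension rate and collects the part of the spectrum that cannot be resolved on short blocks.

Fix a splitting, a power $\rho\ge1$, and an integer $m\ge\max\{3,L,\log\rho\}$. Put
\[
k=Nm,\qquad d=qm,\qquad p=M(m+L-1),\qquad R=3qm.
\]
A block of $m$ consecutive outputs depends on $m+L-1$ inputs, which we stack into $\xi\in\R^p$. The block has the form
\begin{equation}\label{eq:block}
Y=A(\xi)(U+V)+Z,
\end{equation}
where $A(\xi)$ is a $k\times d$ matrix, linear in $\xi$, with $\|A(\xi)\|\le|\xi|$. Let $\mu$ be the mean of $V\in\R^d$, and write $K_U=K_U^{(m)}$ and $K_V=K_V^{(m)}$. Each of $|\mu|^2$, $\tr K_U$, and $\tr K_V$ is at most $m$. Set
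\[
\lambda(\xi)\triangleq\tfrac12\log\det\bigl(I+A(\xi)K_UA(\xi)^\T\bigr).
\]

\begin{definition}
For $w\in\R^d$ with $|w|\le R$ and an integer $j\ge0$, let $\Omega(w,j)\subset\R^k$ be the set of all vectors
\[
A(\xi)\bigl(\mu+K_V^{1/2}w+K_U^{1/2}u\bigr)+z
\]
with $|\xi|\le R\sqrt\rho$, $\lambda(\xi)\le j$, $|u|\le R$, and $|z|\le R^2$. The \emph{volume exponent} is
\[
\Gamma\triangleq\sup_{w,j}\bigl\{\log\vol\Omega(w,j)-j\bigr\}.
\]
\end{definition}

Each $\Omega(w,j)$ is compact. It contains the ball of radius $R^2$ and lies in a ball of radius $cm^3\sqrt\rho$. Since $\log\rho\le m$, it follows that
\begin{equation}\label{eq:crude}
0\le\log\vol\Omega(w,j)\le cm^2,\qquad 0\le\Gamma\le cm^2.
\end{equation}

\begin{thm}\label{thm:vol}
For every stationary Gaussian fading process, and every splitting, $\rho$, and $m$ as above,
\[
\frac\Gamma m-G(V,\rho)-c\log m\le C(\rho)\le\CF(\rho)\le\frac\Gamma m+G(V,\rho)+\Delta_m(U,\rho)+c\log m.
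\]
In particular,
\begin{equation}\label{eq:gap}
\CF(\rho)-C(\rho)\le\Delta_m(U,\rho)+2G(V,\rho)+c\log m.
\end{equation}
\end{thm}

The proof uses three lemmas. The first is the converse.

\begin{lem}\label{lem:converse}
We have $\CF(\rho)\le\Gamma/m+G(V,\rho)+\Delta_m(U,R^2\rho)+c$.
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:converse}.\end{IEEEproof}

The second is the main step. Let $C_m(P)$ be the supremum of $I(\Xi;Y|V)$ in \eqref{eq:block} over inputs $\Xi$ that are independent of $(U,V,Z)$ and satisfy $|\Xi|^2\le P$.

\begin{lem}\label{lem:key}
We have $C_m(16R^2\rho)\ge\Gamma-cm\log m$.
\end{lem}
\begin{IEEEproof}See Appendix~\ref{app:key}.\end{IEEEproof}

The third leads from one block back to the stationary channel.

\begin{lem}\label{lem:blocks}
For $P>0$ and $a\ge1$,
\[
C(P)\ge\frac{C_m(P)}{m+L-1}-G(V,LP),\qquad C(aP)\le C(P)+\frac N2\log a.
\]
\end{lem}
\begin{IEEEproof}
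Send independent copies of $\Xi$ in consecutive blocks of length $m+L-1$. By independence, $I(X^n;Y^n|V^n)$ is at least $I(\Xi;Y|V)$ times the number of complete blocks. Furthermore,
\[
I(X^n;Y^n)\ge I(X^n;Y^n|V^n)-I(V^n;Y^n|X^n),
\]
and the last term is at most $I(V^n;Y^n|X^n,U^n)\le G_n(V,LP)$. This proves the first claim.

For the second claim, let $a>1$ and $Y'=Y^n+Z'$, where $Z'$ is independent white Gaussian noise of variance $a-1$. Then $Y'/\sqrt a$ is an output for the input $X^n/\sqrt a$. Moreover,
\[
I(X^n;Y^n)-I(X^n;Y')\le I(X^n,H^n;Y^n|Y')\le h(Z')-h(Z'|Z^n+Z')=\frac{Nn}2\log a.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:vol}]
The upper bound follows from Lemma~\ref{lem:converse} and $\log R\le c\log m$. Lemmas~\ref{lem:key} and~\ref{lem:blocks} give
\[
C(\rho)\ge\frac{\Gamma-cm\log m}{m+L-1}-G(V,16LR^2\rho)-\frac N2\log(16R^2).
\]
By \eqref{eq:crude}, $\Gamma/(m+L-1)\ge\Gamma/m-c$, and the lower bound follows.
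\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
For tame Gaussian fading, neither noiseless feedback nor an average-power constraint increases the pre-log, for any numbers of antennas and paths. Any pre-log converse proved for peak-limited inputs without feedback thus holds in the more permissive setting as well. Two properties of the channel are responsible. Because the fading is Gaussian, the uncertainty that it adds to the output depends only on the inputs that were sent, and not on how they were chosen. Because the channel is bilinear, the output volume reachable by inputs matched to the fading is nearly reached by inputs independent of it.

These results compare the two pre-logs but do not evaluate them. They also leave open the case of a rank-deficient spectral density whose column space varies roughly with frequency. The bound \eqref{eq:gap} still holds there, but we have not shown that its right-hand side can be made $o(\log\rho)$.

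\appendices

\section{Proof of Lemma~\ref{lem:converse}}\label{app:converse}
Fix a feedback scheme. After appending zero inputs, we may assume that $m$ divides $n$. Let $\Xi_b,U_b,V_b,Z_b,Y_b$ be the variables in \eqref{eq:block} for the $b$-th block of $m$ outputs. Using pseudoinverses, write
\[
U_b=K_U^{1/2}u_b,\qquad V_b=\mu+K_V^{1/2}w_b,
\]
where $\E|u_b|^2\le d$ and $\E|w_b|^2\le d$.

Call block $b$ \emph{good} if $|\Xi_b|\le R\sqrt\rho$ and $|u_b|,|w_b|,|Z_b|\le R$. Let $\mathcal G$ be the random set of good blocks. Each input occurs in at most two of the $\Xi_b$. By Markov's inequality, the expected fraction $\beta$ of bad blocks satisfies
\[
\beta\le\frac{2m+2d+k}{R^2}\le\frac1m .
\]

\subsection{The Conditional Entropy}
Given $W$ and $Y^{t-1}$, the inputs up to time $t$ are determined. The likelihood of the fading is then the same as if these inputs had been fixed in advance. Hence $Y_t$ is conditionally Gaussian, and its covariance is the $t$-th successive Schur complement of $I+AK_H^{(n)}A^\T$, where $A=A(X^n)$. Summing over $t$ gives
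\begin{equation}\label{eq:cond}
h(Y^n|W)=\frac{Nn}2\log(2\pi e)+\frac12\E\log\det\bigl(I+AK_H^{(n)}A^\T\bigr).
\end{equation}

We bound the determinant for fixed values of the inputs and of $\mathcal G$. Let $A'_b=A(\xi_b)$ for $b\in\mathcal G$, let $A'_b=0$ otherwise, and let $A'$ be the block-diagonal matrix formed from the $A'_b$. Since $A^\T A\succeq A'^\T A'$ and $K_H^{(n)}\succeq K_U^{(n)}$, the determinant in \eqref{eq:cond} is at least $\det(I+A'K_U^{(n)}A'^\T)$.

Put $r=R^2\rho$. Treating $A'$ as deterministic, let
\[
Y'_b=A'_bU_b+Z_b,\qquad \tilde U_b=U_b+r^{-1/2}E_b,
\]
where the $E_b$ are independent standard Gaussian vectors. The family $(Y'_b)$ has the same law as $(A'_b\tilde U_b+Z'_b)$, where the $Z'_b$ are independent Gaussian vectors with covariances $I-A'_bA_b'^\T/r\succeq0$. Data processing for the relative entropy between a joint law and the product of its marginals gives
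\[
\sum_bh(Y'_b)-h\bigl((Y'_b)_b\bigr)\le\sum_bh(\tilde U_b)-h\bigl((\tilde U_b)_b\bigr)=\frac nmG_m(U,r)-G_n(U,r).
\]
The left-hand side equals $\sum_{b\in\mathcal G}\lambda(\xi_b)-\frac12\log\det(I+A'K_U^{(n)}A'^\T)$. This is an inequality between determinants, so it applies to every realization of the inputs and of $\mathcal G$. Therefore
\begin{equation}\label{eq:condLB}
h(Y^n|W)\ge\E\sum_{b\in\mathcal G}\lambda(\Xi_b)-\frac nmG_m(U,r)+G_n(U,r).
\end{equation}

\subsection{The Output Entropy}
Let $S=\lfloor\sqrt\rho\,V^n\rfloor$, rounded coordinatewise, and let $S_b$ be its $b$-th block. As in \cite{GK}, we write $\mathsf H(S)=h(S+D)$, where $D$ is independent and uniform on $[0,1)^{qn}$. Each coordinate of $S+D$ is within $1$ of the corresponding coordinate of $\sqrt\rho\,V^n$. Bounding the entropy by the cross-entropy with the Gaussian law of mean $\sqrt\rho\,\E V^n$ and covariance $I+\rho K_V^{(n)}$ yields
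\begin{equation}\label{eq:HS}
\mathsf H(S)\le G_n(V,\rho)+\frac{qn}2\log(2\pi)+2qn.
\end{equation}

Let $T_b=\lceil\lambda(\Xi_b)\rceil$ if block $b$ is good, and $T_b=*$ otherwise. On a good block, $\lambda(\Xi_b)\le\frac k2\log(1+R^2\rho)\le cm^2$. Thus $\mathsf H(T_b)\le c\log m$. We have
\begin{equation}\label{eq:hY}
h(Y^n)\le\mathsf H(S)+\sum_b\mathsf H(T_b)+\sum_bh(Y_b|S_b,T_b).
\end{equation}

For each value $s$ that $S_b$ can take on a good block, fix $w(s)$ with $|w(s)|\le R$ and $\lfloor\sqrt\rho(\mu+K_V^{1/2}w(s))\rfloor=s$. On a good block, $V_b$ is within $\sqrt{d/\rho}$ of $\mu+K_V^{1/2}w(S_b)$. Since $R+R\sqrt d\le R^2$, it follows that $Y_b\in\Omega(w(S_b),T_b)$. The logarithm of the volume of this set is at most $\Gamma+\lambda(\Xi_b)+1$. The good blocks therefore contribute at most
\begin{equation}\label{eq:good}
\frac nm(\Gamma+1)+\E\sum_{b\in\mathcal G}\lambda(\Xi_b)
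\end{equation}
to the last sum in \eqref{eq:hY}.

For the bad blocks, we use that a real variable with mean absolute value $a$ has differential entropy at most $\log(2ea)$. By the Cauchy--Schwarz inequality, the mean absolute value of an output coordinate, averaged over all $Nn$ coordinates, is at most $1+\sqrt{L\rho}$. By Jensen's inequality, the bad blocks contribute at most
\begin{equation}\label{eq:bad}
Nn\beta\log\frac{2e(1+\sqrt{L\rho})}\beta\le cn,
\end{equation}
where we used $\beta\le1/m$ and $\log\rho\le m$.

Insert \eqref{eq:HS}, \eqref{eq:good}, and \eqref{eq:bad} into \eqref{eq:hY}, and subtract \eqref{eq:condLB}. The sums over $\mathcal G$ cancel. Dividing by $n$ and letting $n\to\infty$ proves the lemma.

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
Fix $w_*$ with $|w_*|\le R$ and an integer $j\ge0$, and write $\Omega=\Omega(w_*,j)$. We construct an input with $|\Xi|\le4R\sqrt\rho$ and
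\begin{equation}\label{eq:goal}
I(\Xi;Y|V)\ge\log\vol\Omega-j-cm\log m .
\end{equation}
The lemma then follows by taking the supremum over $w_*$ and $j$.

\subsection{An Algebraic Decoder}
For $a=(\xi,u)\in\R^{p+d}$ and $y\in\R^k$, define
\begin{align*}
z(a,y)&\triangleq y-A(\xi)\bigl(\mu+K_V^{1/2}w_*+K_U^{1/2}u\bigr),\\
\Psi(a,y)&\triangleq e^{2\lambda(\xi)-2j}+\frac{|\xi|^2}{R^2\rho}+\frac{|u|^2}{R^2}+\frac{|z(a,y)|^2}{R^4}.
\end{align*}
Since $e^{2\lambda(\xi)}$ is a $k\times k$ determinant with quadratic entries, $\Psi$ is a polynomial of degree at most $2k$. For $y\in\Omega$ we have $\min_a\Psi(a,y)\le4$.

Let $\Psi_\ell=\Psi+\ell^\T a$. By Sard's theorem, for each $y$ and almost every $\ell$, all critical points of $\Psi_\ell(\cdot,y)$ have a nonsingular Hessian. By Fubini's theorem, we can fix $\ell$ so that this holds for almost every $y$. We also take $\ell$ so small that $|\ell^\T a|\le(1+\Psi)/2$ everywhere.

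For $y\in\Omega$, the function $\Psi_\ell(\cdot,y)$ attains its minimum. The minimum is at most $13/2$, so $\Psi\le14$ at every minimizer. Every minimizer therefore satisfies
\begin{equation}\label{eq:sizes}
|\xi|\le4R\sqrt\rho,\qquad|u|\le4R,\qquad|z|\le4R^2,\qquad\lambda(\xi)\le j+2 .
\end{equation}

By the implicit function theorem, the pairs $(a,y)$ with $\nabla_a\Psi_\ell=0$ and nonsingular Hessian form a countable union of graphs of smooth maps $y\mapsto a_i(y)$, each defined on an open set. For almost every $y\in\Omega$, some $a_i(y)$ is a minimizer, and we choose the least such $i$. After discarding a null set, this partitions $\Omega$ into Borel sets $\Omega_i$. For $y\in\Omega_i$, write $(\xi(y),u(y))=a_i(y)$. Derivatives at such a point always refer to the smooth map $a_i$.

Let $\hat Y$ be uniform on $\Omega$. The channel input is $\Xi=\xi(\hat Y)$.

\subsection{A Deformation of the Identity}
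For $\omega=(\sigma,w,g)\in\R\times\R^d\times\R^d$, define
\[
\Phi_\omega(a,y)\triangleq A(\xi)\bigl(\mu+K_V^{1/2}w+K_U^{1/2}(g+\sigma u)\bigr)+\sigma z(a,y).
\]
For $y\in\Omega_i$, put $\varphi_\omega(y)=\Phi_\omega(a_i(y),y)$, and let $J(\omega,y)$ be its Jacobian determinant with respect to $y$. The map $\Phi_\omega$ is affine in $\omega$, so $J(\cdot,y)$ is a polynomial of degree at most $k$. At $\omega_*=(1,w_*,0)$ we have $\Phi_{\omega_*}(a,y)=y$. Hence
\begin{equation}\label{eq:one}
J(\omega_*,y)=1 .
\end{equation}

Fix $\omega$ and $y'$. Every $y\in\Omega$ with $\varphi_\omega(y)=y'$ gives a distinct solution $(a,y)$ of
\[
\nabla_a\Psi_\ell(a,y)=0,\qquad\Phi_\omega(a,y)=y'.
\]
These are $p+d+k$ equations of degree at most $2k$ in as many unknowns. By the Schur complement formula, the Jacobian determinant of the system at this solution is $\det(\nabla_a^2\Psi_\ell)\,J(\omega,y)$. By B\'ezout's bound, at most
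\[
\mathsf B\triangleq(2k)^{p+d+k}\le e^{cm\log m}
\]
of these points have $J(\omega,y)\ne0$. Apply the area formula on each $\Omega_i$ and sum over $i$. For every Borel set $\mathcal E\subset\R^k$ and every $\kappa>0$, this gives
\begin{equation}\label{eq:area}
\vol\bigl\{y\in\Omega:\varphi_\omega(y)\in\mathcal E,\ |J(\omega,y)|\ge\kappa\bigr\}\le\frac{\mathsf B\vol\mathcal E}\kappa .
\end{equation}

\subsection{The Jacobian at a Typical Fading Value}
Let $\zeta\in\R$, $w,g\in\R^d$, and $Z\in\R^k$ be standard Gaussian, independent of one another and of $\hat Y$. Put
\[
\sigma_0=\frac1{4R^2m},\qquad\sigma=\sigma_0\zeta,\qquad\omega=(\sigma,w,g).
\]
For fixed $y$, expand $J$ in products of orthonormal Hermite polynomials $\psi_i$ of the $2d+1$ variables $(\zeta,w,g)$. There are at most $(2d+2)^k$ terms. The recurrence $\sqrt{i+1}\,\psi_{i+1}(t)=t\psi_i(t)-\sqrt i\,\psi_{i-1}(t)$ gives $|\psi_i(t)|\le(1+|t|)^i$. In the variables $(\zeta,w,g)$, every coordinate of $\omega_*$ has modulus at most $1/\sigma_0$. So \eqref{eq:one} and the Cauchy--Schwarz inequality give
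\[
1\le(\E J^2)^{1/2}\bigl((2d+2)(1+1/\sigma_0)\bigr)^k .
\]
Apply \eqref{eq:CW} with $t=1/(c_0km)$ and average over $y$. We obtain
\begin{equation}\label{eq:smallJ}
\Pr\bigl[|J(\omega,\hat Y)|<\kappa\bigr]\le\frac1m,\qquad
\kappa\triangleq\bigl(c_0km(2d+2)(1+1/\sigma_0)\bigr)^{-k}\ge e^{-cm\log m}.
\end{equation}

\subsection{The Entropy of the True Output}
Realize the fading as $U=K_U^{1/2}g$ and $V=\mu+K_V^{1/2}w$. Then $(U,V,Z)$ has the correct law and is independent of $\Xi$. We compare
\[
Y=A(\Xi)(U+V)+Z\qquad\text{and}\qquad Y'=\varphi_\omega(\hat Y)+Z .
\]
Given $(\hat Y,\sigma,w)$, the vector $Y'$ arises from $Y$ by replacing $(g,Z)$ with $(g+\sigma u,Z+\sigma z)$. By \eqref{eq:sizes}, this shift has norm at most $8R^2|\sigma|$. The total variation distance between a standard Gaussian law and its shift by a vector $s$ is at most $|s|/2$. Hence the laws of $(V,Y)$ and $(V,Y')$ differ by at most $4R^2\sigma_0=1/m$ in total variation.

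Let $Q(\cdot|v)$ be the density of $Y$ given $V=v$. Because of the additive noise, $Q\le1$. Set
\[
\tau=\frac{m\mathsf B}{\kappa\vol\Omega},\qquad\mathcal E_v=\{y:Q(y|v)>\tau\},
\]
so that $\vol\mathcal E_v\le1/\tau$. Condition on $(\omega,Z)$ and apply \eqref{eq:area} to the set $\mathcal E_V-Z$. Together with \eqref{eq:smallJ}, this gives $\Pr[Y'\in\mathcal E_V]\le2/m$. Therefore $\Pr[Y\in\mathcal E_V]\le3/m$, and
\[
h(Y|V)=\E[-\log Q(Y|V)]\ge\Bigl(1-\frac3m\Bigr)\max\{0,-\log\tau\}\ge\log\vol\Omega-cm\log m .
\]
The last step uses \eqref{eq:crude} and the bounds on $\mathsf B$ and $\kappa$. Finally, \eqref{eq:sizes} gives
\[
h(Y|\Xi,V)=\frac k2\log(2\pi e)+\E\lambda(\Xi)\le j+cm .
\]
Subtracting proves \eqref{eq:goal}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:loglog}}\label{app:spectral}
In view of \eqref{eq:gap}, it remains to choose the splitting and the block length.

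\subsection{An Auxiliary Result}
\begin{lem}\label{lem:toeplitz}
Let $F_U$ be absolutely continuous, and let $D<m/2$. Let $\Theta_1,\dots,\Theta_\nu$ be $1$-periodic $q\times q$ matrix functions with the following properties:
\begin{itemize}
\item[i)] for almost every $\theta$, some $i$ satisfies $\Theta_i(\theta)f_U(\theta)=f_U(\theta)$;
\item[ii)] each $\Theta_i$ is uniformly within $1/(2\sqrt{m\rho})$, in operator norm, of a trigonometric polynomial $\tilde\Theta_i$ of degree $D$.
\end{itemize}
Then
\[
2G_m(U,\rho)\le\Bigl(2qD+\sum_{i=1}^\nu\sum_{j=1}^m\rank\Theta_i(j/m)\Bigr)\log(1+m\rho)+1 .
\]
\end{lem}
\begin{IEEEproof}
Let $e(\theta)=(e^{\imath2\pi t\theta})_{t=1}^m$. For a matrix function $\Theta$, let $\mathcal C(\Theta)$ be the block-circulant operator that maps $e(j/m)\otimes v$ to $e(j/m)\otimes\Theta(j/m)v$. Its norm is at most $\sup_\theta\|\Theta(\theta)\|$.

Let $\mathcal L\subset\mathbb C^{qm}$ be spanned by the ranges of the $\mathcal C(\Theta_i)$ and by the vectors supported on the first and last $D$ times. The dimension of $\mathcal L$ is at most the factor in parentheses in the claim.

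Let $v$ be a unit vector with $\Theta_i(\theta)v=v$, and let $x=e(\theta)\otimes v$. The operator $\mathcal C(\tilde\Theta_i)$ is a circular convolution of range $D$. So $\mathcal C(\tilde\Theta_i)x$ agrees with $e(\theta)\otimes\tilde\Theta_i(\theta)v$ except at the first and last $D$ times. Using ii) for each of these two vectors, we find that $x$ is within $1/\sqrt\rho$ of $\mathcal L$.

Let $\Pi$ be the orthogonal projection onto $\mathcal L^\perp$. Since $K_U=\int e(\theta)e(\theta)^{\mathsf H}\otimes f_U(\theta)\,d\theta$, property i) gives
\[
\tr(\Pi K_U)\le\frac1\rho\int\tr f_U(\theta)\,d\theta\le\frac1\rho .
\]
Thus the eigenvalues of $K_U$ other than the $\dim\mathcal L$ largest ones sum to at most $1/\rho$. They contribute at most $1$ to $\log\det(I+\rho K_U)$. Each of the other eigenvalues is at most $\tr K_U\le m$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
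Fix $\eta\in(0,1/2)$. For almost every $\theta$, some set of columns of some $B_i(\theta)$ is a basis of the column space of $f_H(\theta)$. There are countably many such choices. We can therefore find finitely many disjoint compact sets $\mathcal S_i\subset(0,1/2)$, of total measure at least $1/2-\eta$, on each of which a single choice works. Let $r_i$ be the number of columns chosen on $\mathcal S_i$.

Choose disjoint neighborhoods $\mathcal O_i\subset(0,1/2)$ of the $\mathcal S_i$, each a finite union of open intervals, on which the chosen columns remain independent. The orthogonal projection $P_i(\theta)$ onto their span is smooth on $\mathcal O_i$. Let $\Theta_i=\chi_iP_i$, where $\chi_i$ is a smooth cutoff that equals $1$ on $\mathcal S_i$ and has compact support in $\mathcal O_i$. For negative frequencies, add the functions $\overline{\Theta_i(-\theta)}$ to the list.

Let $\mathcal S=\bigcup_i(\mathcal S_i\cup-\mathcal S_i)$. Let $U$ have spectral density $f_H\mathbf 1_{\mathcal S}$. Let $V$ carry the mean and the rest of $F_H$, including its singular part. Then
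\[
\dim(V)\le2q\eta,\qquad 2\sum_ir_i\vol\mathcal O_i\le\dim(U)+2q\eta .
\]

Take $m=\lceil\rho^\eta\rceil$ and $D=\lfloor\sqrt m\rfloor$. Since the $\Theta_i$ are smooth, their Fourier sums of degree $D$ converge faster than any power of $D$. So Lemma~\ref{lem:toeplitz} applies for all large $\rho$, and it gives
\[
\frac{G_m(U,\rho)}m\le\bigl(\dim(U)+2q\eta+o(1)\bigr)\frac{1+\eta}2\log\rho .
\]
By \eqref{eq:dim}, both $\Delta_m(U,\rho)$ and $G(V,\rho)$ are at most $(c\eta+o(1))\log\rho$. The same is true of $\log m$. Hence \eqref{eq:gap} yields
\[
\varlimsup_{\rho\to\infty}\frac{\CF(\rho)-C(\rho)}{\log\rho}\le c\eta .
\]
Letting $\eta\downarrow0$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:loglog}}
Let $V_t$ be the constant mean of the fading, so that $G(V,\rho)=0$. Put $\ell=\lceil\log\rho\rceil$, $D=\ell^3$, and $m=\ell^4$. Let $\mathcal I_i$ be the given intervals, and let $P_i$ be the orthogonal projections onto the corresponding column spaces.

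Working on the circle, let $\chi_i$ be the indicator of the $1/\ell$-neighborhood of $\mathcal I_i$, convolved $\ell$ times with the uniform density on a centered interval of length $1/\ell^2$. Then $\chi_i$ equals $1$ on $\mathcal I_i$ and vanishes outside the $2/\ell$-neighborhood of $\mathcal I_i$. Its $s$-th Fourier coefficient has modulus at most $(\ell^2/(\pi|s|))^\ell$. The coefficients with $|s|>D$ thus sum to at most $2D(\pi\ell)^{-\ell}$, which is below $1/(2\sqrt{m\rho})$ for large $\rho$.

Lemma~\ref{lem:toeplitz} with $\Theta_i=\chi_iP_i$ gives
\[
\frac{G_m(U,\rho)}m\le\frac12\bigl(\dim(U)+O(1/\ell)\bigr)\log(1+m\rho)+1=\frac{\dim(U)}2\log\rho+O(\log\log\rho).
\]
By \eqref{eq:szego} and the integrability assumption, $G(U,\rho)\ge\frac12\dim(U)\log\rho-O(1)$. Thus $\Delta_m(U,\rho)=O(\log\log\rho)$, and the theorem follows from \eqref{eq:gap}.

\end{document}
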